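\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\vs}{v^\star}

\title{Source localization with random delays in random regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An epidemic starts at an unknown node of a random $d$-regular graph on $N$ nodes and crosses each edge after an independent random integer delay. We see the graph and the infection times of $m$ queried nodes. If the delays are deterministic, polylogarithmically many non-adaptive queries are known to identify the source. We prove that random delays make this number polynomial in $N$, however the queries are placed, while $O(\log N)$ adaptive queries still suffice.

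For randomly placed queries we find an explicit exponent $\alpha\in(0,1)$ such that $N^{\alpha+\varepsilon}$ queries confine the source to $N^{o(1)}$ candidates. Under a condition on the noise, we show that $N^{\alpha-\varepsilon}$ queries leave the posterior of the source asymptotically uniform. The condition holds for the discrete-time SI epidemic on cubic graphs at every transmission probability, and for every delay distribution with an exponential moment once $d$ is large.
\end{abstract}

\section{Introduction}

In source localization, a process spreads over a known network, a few sensor nodes report when it reached them, and we look for the node where it began. In the standard model, due to Pinto, Thiran and Vetterli \cite{PTV}, the edges have independent random transmission delays. The basic question is how many sensors are needed.

Most rigorous work on this question takes the delays to be deterministic. The answer is then the metric dimension (MD) of the graph, or the sequential metric dimension (SMD) if each query may depend on earlier answers. The MD of Erd\H{o}s--R\'enyi graphs was studied by Bollob\'as, Mitsche and Pra\l{}at \cite{BMP} and, at lower densities, by D\'iaz, Hartle and Moore \cite{DHM}. \'Odor and Thiran \cite{OT} showed that adaptivity gains only a constant factor in these graphs. They proposed studying other graph models and noisy observations, and predicted a larger gain there. For random regular graphs, Mathieu and Zhou \cite{MZ} proved that the MD is at most $\log^2N$.

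Random delays are harder to analyse, because all sensors observe the same epidemic and their errors are dependent. The closest earlier work is by Lecomte, \'Odor and Thiran \cite{LOT}. For Gaussian delays of constant variance on a path, they proved that the query complexity is $\Theta(N)$ without adaptivity and $\Theta(\log\log N)$ with it, and they left other graphs open. Ghio, Aragon, Biazzo and Zdeborov\'a \cite{GABZ} used belief propagation to study SI epidemics on random cubic graphs numerically, with positive densities of sources and random sensors. Estimators and confidence sets based on a snapshot of the infected nodes appear in \cite{SZ,KL}. We know of no earlier result that determines the number of sensors needed under random delays on a random graph.

We show that on random regular graphs this number is a power of $N$ strictly between $0$ and $1$. For random sensors and a wide class of delays we determine the power, and the transition is from no information to an almost exact location. We also prove a polynomial lower bound for sensors placed with full knowledge of the graph. This gives an exponential gap between adaptive and non-adaptive queries, in line with the prediction of \cite{OT}.

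We borrow several tools. Coupling first passage percolation with a branching process is standard \cite{BHH}. The truncated second moment method comes from detection theory \cite{IS}; see \cite{ACHZ} for a hidden path problem. Our spectral estimates for non-backtracking walks are in the spirit of \cite{LP}, and Lemma \ref{khas} is a tree version of Khas'minskii's lemma \cite{Kh}. The main new step reduces the second moment for many dependent sensors to the overlap of two branching random walks.

Section \ref{problem} states the problem. Section \ref{warmup} treats delays on a tree, and Section \ref{expansion} collects properties of random regular graphs. Section \ref{main} states the main theorems and proves the threshold. Section \ref{discussion} lists what remains open, and the proof for arbitrary placements is in the appendix.

\section{Problem Statement and Summary of Results}\label{problem}

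\subsection{Problem Statement}

Fix $d\ge3$ and put $b=d-1$. Let $G$ be a uniformly random $d$-regular graph on $N$ nodes. Each edge has an independent delay distributed as $X$. Throughout, $X$ is a non-constant random positive integer, its support has greatest common divisor $1$, and $\E e^{cX}<\infty$ for some $c>0$. The geometric law $\P(X=j)=q(1-q)^{j-1}$ gives the discrete-time SI epidemic with transmission probability $q\in(0,1)$.

A uniformly random \emph{source} $\vs$ is infected at time $0$. The infection time $T(v)$ of a node $v$ is the least total delay of a path from $\vs$ to $v$. The observer knows $G$ and the law of $X$, chooses a set $R$ of \emph{queries}, and receives $T_R=(T(w))_{w\in R}$. We write a.a.s.\ for ``with probability tending to one as $N\to\infty$''.

\begin{defn}[localizing and blind queries]
The set $R$ \emph{localizes} the source if from $(G,R,T_R)$ one can compute a list of $N^{o(1)}$ nodes that a.a.s.\ contains $\vs$. It is \emph{blind} if the posterior law of $\vs$ given $(G,R,T_R)$ is at expected total variation distance $o(1)$ from the uniform law.
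\end{defn}

If $R$ localizes the source, then querying the list in a second round identifies $\vs$ exactly. If $R$ is blind, then any list of $o(N)$ nodes misses $\vs$ a.a.s.

\begin{defn}[the exponents]\label{exponents}
Let $\varphi(\theta)=\E e^{-\theta X}$. Define $\lambda>0$, $\beta\in(0,1/2)$ and $\zeta\in(0,1)$ by
\[
b\varphi(\lambda)=1,\qquad \varphi(\beta\lambda)=b^{\beta-1},\qquad b\varphi(2\lambda)=b^{-\zeta},
\]
and let
\[
\alpha=\frac{1-2\beta}{1-\beta},\qquad \alpha_0=\frac{\zeta}{3+\zeta}.
\]
\end{defn}

Here $\lambda$ is the growth rate of the epidemic. Lemma \ref{tree} shows that $\beta$ is well defined. A constant delay would give $\beta=1/2$ and $\alpha=0$.

\subsection{Summary of Results}

\begin{thm}\label{meta}
Suppose that $d=3$ and $X$ is geometric, or that $X$ is arbitrary and $d\ge d_0(X)$. Let $R$ be a uniformly random set of $m$ nodes, and fix $\varepsilon>0$. If $m\ge N^{\alpha+\varepsilon}$, then $R$ localizes the source. If $m\le N^{\alpha-\varepsilon}$, then $R$ is blind.
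\end{thm}

For example, on cubic graphs $\alpha\approx0.069$ when $q=1/2$, and $\alpha$ tends to about $0.158$ as $q\to0$. For general $d$ and $X$, Theorem \ref{random} places the threshold between $N^{\min(\alpha,\alpha_0)}$ and $N^\alpha$. Theorem \ref{arbitrary} shows that no non-adaptive placement avoids a polynomial cost.

We write $f\lesssim g$ for $f\le N^{o(1)}g$. All walks below have length $O(\log N)$, so this notation absorbs sums over their lengths. Constants may depend on $d$, $X$ and $\varepsilon$.

\section{Warmup: Delays on the Regular Tree}\label{warmup}

Consider the rooted $d$-regular tree with independent delays. We call its vertices \emph{particles}. A particle $x$ has a generation $|x|$ and a birth time $\tau(x)$, which is the total delay from the root. Let $S_j$ be a sum of $j$ independent delays. We often use Chernoff's bound $\P(S_j\le t)\le e^{\theta t}\varphi(\theta)^j$. Let $\mu_\theta=-\varphi'(\theta)/\varphi(\theta)$, the mean of $X$ after tilting its law by $e^{-\theta X}$.

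\begin{lem}\label{tree}
\begin{enumerate}
\item[(i)] The root $\beta$ exists and is unique, and $\varphi(x\lambda)\le b^{x-1}$ for $x\in[\beta,1]$. Also $\omega:=\sqrt b\,\varphi(\lambda/2)<1$ and $\lambda\mu_\lambda<\log b$.
\item[(ii)] Let $u(t)=\sum_jb^j\P(S_j=t)$. Then $u(t)\le e^{\lambda t}$, and $u(t)\ge ce^{\lambda t}$ for $t\ge t_*$, where $c>0$ and $t_*$ are constants.
\item[(iii)] For $0<\theta\le\lambda$, the martingale $W_j(\theta)=(b\varphi(\theta))^{-j}\sum_{|x|=j}e^{-\theta\tau(x)}$ is bounded in every $L^p$ and has an a.s.\ positive limit. Consequently, for $t=O(\log N)$ and fixed $\delta,A>0$, at most $N^\delta e^{\lambda t}$ particles are born by time $t$, with probability $1-O(N^{-A})$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The function $\log\varphi$ is strictly convex and vanishes at $0$. This gives the last two claims. The convex function $\log\varphi(x\lambda)+(1-x)\log b$ is positive at $0$ and negative at $1/2$ and at $1$, which gives the others.

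(ii) The quantity $e^{-\lambda t}u(t)$ is the probability that the walk tilted by $e^{-\lambda X}$ visits $t$. By the renewal theorem it tends to $1/\mu_\lambda$.

(iii) By the theorem of Kahane and Peyri\`ere \cite{KP}, for $p>1$ the martingale is bounded in $L^p$ if $b\varphi(p\theta)<(b\varphi(\theta))^p$. This holds whenever $p\theta>\lambda$. For a $b$-ary subtree, the probability that the limit vanishes is less than one and solves $x=x^b$, so it is zero. Finally, the number of particles born by time $t$ is at most $e^{\lambda t}\sum_{j\le t}W_j(\lambda)$, and we apply Markov's inequality to a high moment.
\end{proof}

The next lemma is used in both the upper and the lower bound.

\begin{lem}\label{khas}
Put independent random variables on the edges of a finite rooted tree of height at most $n$. Let each vertex $x$ have a score $Y(x)\ge0$ that depends only on the variables on the path from the root to $x$. Let $\Psi(x)$ be the conditional expectation, given these variables, of the total score of $x$ and its descendants. If always $\Psi(x)\le M$, then
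\[
\E\exp\Big(\frac{\sum_xY(x)}{4(n+1)M}\Big)\le2.
\]
\end{lem}

\begin{proof}
Put $\eta=1/(2n+2)$, $c=\eta/(2M)$ and $K_i=(1+\eta)^{n-i}<2$. We claim that for $x$ at depth $i$, the conditional expectation of the exponential of $c$ times the total score of its subtree is at most $\exp(cK_i\Psi(x))$. This is clear for leaves. For a child $x'$ of $x$, the variable $z=cK_{i+1}\Psi(x')$ lies in $[0,\eta]$. Hence $e^z\le1+(1+\eta)z$, and its conditional expectation is at most $\exp((1+\eta)\E z)$. Multiplying over the conditionally independent children proves the claim. At the root it gives the bound $e^{\eta}\le2$.
\end{proof}

\section{Expansion Properties of Random Regular Graphs}\label{expansion}

We use the configuration model \cite{Bo}: each node has $d$ half-edges, and the half-edges are paired uniformly at random. The result is simple with probability bounded away from zero, so a.a.s.\ statements and $o(1)$ bounds in total variation transfer to $G$. A half-edge is \emph{free} until its partner is exposed.

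Dijkstra's algorithm needs each delay in only one direction. We may therefore give each half-edge its own independent delay, namely the time to cross the edge from its side.

Particles correspond to non-backtracking walks from $\vs$. Process them in order of birth, breaking ties in a fixed way. Call the root \emph{alive}, and call another particle alive if its parent is alive and no earlier alive particle ends at the same node. Give the outgoing half-edges of that node the delays of the children of its alive particle. This is Dijkstra's algorithm, so $T(v)$ is the birth time of the alive particle at $v$. We call this the \emph{tree coupling}.

Let $A_j(u,v)$ count the non-backtracking walks of length $j$ from $u$ to $v$. Write $A_j=\bar A_j+E_j$, where $\bar A_j$ is the constant matrix with the same row sums. Its entries are $O(b^j/N)$.

\begin{lem}\label{graph}
The following hold a.a.s.
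\begin{enumerate}
\item[(i)] $\|E_j\|\lesssim b^{j/2}$, uniformly for $j=O(\log N)$.
\item[(ii)] Every subgraph with $n\le\sqrt N$ nodes has at most $n+C_0(1+n/\log N)$ edges.
\item[(iii)] For a given $r=O(\log N)$, the number of nodes $v$ with $A_j(v,v)>0$ for some $1\le j\le r$ is $\lesssim b^r$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By Friedman's theorem \cite{Fr}, a.a.s.\ all eigenvalues of $A_1$ except $d$ have absolute value at most $2\sqrt b+o(1)$. For $j\ge2$ we have $A_j=b^{j/2}U_j(A_1/2\sqrt b)-b^{j/2-1}U_{j-2}(A_1/2\sqrt b)$, where the $U_j$ are Chebyshev polynomials of the second kind. For $|x|\le1+o(1)$ they satisfy $|U_j(x)|\le(j+1)(1+o(1))^j$.

(ii) The expected number of subgraphs with $n$ nodes and $n+x$ edges is at most $(eN/n)^n(edn/N)^{n+x}\le C^nN^{-x/3}$. Take $x=\lceil3n\log C/\log N\rceil+3$ and sum over $n$.

(iii) Each of the $O(b^r)$ walks from $v$ meets itself with probability $O(r^2/N)$. Apply Markov's inequality.
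\end{proof}

\section{Main Results}\label{main}

\begin{thm}\label{random}
Let $R$ be a uniformly random set of $m$ nodes, and fix $\varepsilon>0$.
\begin{enumerate}
\item[(i)] If $m\ge N^{\alpha+\varepsilon}$, then $R$ localizes the source, and the list is computable in polynomial time.
\item[(ii)] If $m\le N^{\min(\alpha,\alpha_0)-\varepsilon}$, then $R$ is blind.
\end{enumerate}
\end{thm}

\begin{thm}\label{arbitrary}
There is $c=c(d,X)>0$ such that every set $R=R(G)$ of at most $N^c$ queries is blind. In contrast, $O(\log N)$ adaptive queries identify $\vs$ a.a.s.
\end{thm}

\subsection{Connection between Theorems \ref{meta} and \ref{random}}

To deduce Theorem \ref{meta} we check that $\alpha\le\alpha_0$, or equivalently that $3(1-2\beta)/\beta\le\zeta$.

Let $d=3$ and let $X$ be geometric. Then $\varphi(\theta)=q/(e^\theta-1+q)$ and $e^\lambda=1+q$, so $\zeta=\log_2\frac{3+q}2>0.584$. The equation for $\beta$ reads
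\[
2^{1-\beta}-1=\frac{(1+q)^\beta-1}{q}\le\beta .
\]
Since $2^{0.544}>1.456$, this forces $\beta>0.456$. Hence $3(1-2\beta)/\beta<0.579<\zeta$.

Now fix $X$ and let $d\to\infty$. Then $\lambda\to\infty$, and the least value of $X$ dominates $\varphi$. Thus $\varphi(x\lambda)=b^{-x+o(1)}$ for each $x>0$, so $\beta\to1/2$ and $\zeta\to1$. This proves Theorem \ref{meta}.

The exponent has the following interpretation, which the proofs do not use. A node at distance $\ell$ from the source is infected by time $t$ along its shortest path with probability $P=\P(S_\ell\le t)$. An arbitrary node is infected by then with probability about $e^{\lambda t}/N$. Queries at distance $\ell$ are useful if $P$ exceeds this background and $mb^\ell P/N\ge1$. Optimizing over $\ell$ and $t$ gives $m=N^\alpha$.

\subsection{Proof of Theorem \ref{random}, Upper Bound}

We may assume that $\varepsilon$ is small and $m=\lceil N^{\alpha+\varepsilon}\rceil$. Put $\theta=\beta\lambda$, $\mu=\mu_\theta$ and
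\[
\ell=\Big\lfloor\frac{(1/(1-\beta)-\varepsilon)\log N}{\log b+\lambda\mu}\Big\rfloor,\qquad t=\lceil\mu\ell+\ell^{2/3}\rceil,\qquad \Delta=(b^\ell e^{\lambda t})^\beta.
\]
Since $1-\alpha=\beta/(1-\beta)$, we have
\begin{equation}\label{scales}
\frac{m\Delta}N=N^{(1-\beta)\varepsilon+o(1)},\qquad \frac{b^\ell e^{\lambda t}}N=\Delta N^{-(1-\beta)\varepsilon+o(1)}.
\end{equation}
Convexity gives $\varphi(\theta)e^{\theta\mu}\le1$, and $b\varphi(\theta)=b^\beta$. Hence $\Delta\lesssim b^\ell$, and so $e^{\lambda t}\lesssim N^{1-(1-\beta)\varepsilon}$.

Let $\Gamma(v)$ be the number of nodes $x$ with $A_\ell(v,x)>0$ and $T(x)\le t$. The algorithm scores $v$ by the number of these nodes that lie in $R$.

\begin{lem}\label{score}
A.a.s.\ $\Delta\lesssim\Gamma(\vs)$. For every small fixed $\eta>0$, a.a.s.\ at most $N^{O(\eta)}$ nodes $v$ have $\Gamma(v)>\Delta N^{-\eta}$.
\end{lem}

\begin{proof}
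By Chebyshev's inequality for the tilted walk, the particles with $|\tau(x)-\mu\ell|>\ell^{2/3}$ contribute $o(1)$ in expectation to $W_\ell(\theta)$. By Lemma \ref{tree}(iii), a.a.s.\ there are at least $b^{\beta\ell}e^{\theta t}N^{-o(1)}=\Delta N^{-o(1)}$ particles of generation $\ell$ born by time $t$. The total number $Z$ of particles born by time $t$ is a.a.s.\ at most $N^{1-\Omega(1)}$. Condition on the delays and expose the pairing along the tree coupling. A given particle born by time $t$ fails to be alive with probability $O(tZ/N)=o(1)$. The first claim follows by Markov's inequality.

For the second claim, fix $\vs$ and a graph satisfying Lemma \ref{graph}(i). In the tree coupling, $\Gamma(v)$ is at most the number of particles born by time $t$ that end in $\{x:A_\ell(v,x)>0\}$. Consider a particle born at time $t'$ at a node $u$. The expected number of such particles in its subtree is at most
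\begin{equation}\label{Fbound}
\sum_{j\le t}\min\{Cb^j,(A_jA_\ell)(u,v)\}\,\P(S_j\le t-t').
\end{equation}
Chernoff's bound gives $\P(S_j\le t-t')\le\Delta e^{-\theta t'}b^{-\beta\ell-(1-\beta)j}$.

Choose $i=O(\eta\log N)$ with $b^{-\beta i}\le N^{-2\eta}$. The terms with $j\le\ell-i$ then total $\lesssim\Delta N^{-2\eta}$. For the other terms write $A_jA_\ell=\bar A_j\bar A_\ell+E_jE_\ell$. The constant parts total $\lesssim b^\ell e^{\lambda t}/N\lesssim\Delta N^{-2\eta}$ by \eqref{scales}. What remains is at most $\Delta e^{-\theta t'}\sum_{j>\ell-i}e_j(u,v)$, where
\[
e_j(u,v)=|(E_jE_\ell)(u,v)|\,b^{-\beta\ell-(1-\beta)j},\qquad \sum_ve_j(u,v)^2\lesssim b^{(1-2\beta)(\ell-j)}\le b^i.
\]
Choose $i'=O(\eta\log N)$ with $e^{-\theta i'}b^{i/2}\le N^{-2\eta}$. Call $v$ \emph{exceptional} if $e_j(u,v)>N^{-2\eta}$ for some $j>\ell-i$ and some $u$ within distance $i'$ of $\vs$. By the last display there are at most $N^{O(\eta)}$ exceptional nodes.

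If $v$ is not exceptional, then \eqref{Fbound} is $\lesssim\Delta N^{-2\eta}$ for every particle, because a particle beyond generation $i'$ has $t'\ge i'$. Lemma \ref{khas} gives $\P(\Gamma(v)>\Delta N^{-\eta})\le2\exp(-N^{\eta/2})$. A union bound finishes the proof.
\end{proof}

Given the epidemic, the score of $v$ is hypergeometric with mean $m\Gamma(v)/N$. List the nodes whose score is at least $m\Delta N^{-1-\eta/2}$. By \eqref{scales} this threshold is a positive power of $N$. By Lemma \ref{score} and Chernoff's bound, a.a.s.\ the list contains $\vs$ and has size at most $N^{O(\eta)}$. Letting $\eta\to0$ slowly proves part (i). \qed

\subsection{Proof of Theorem \ref{random}, Lower Bound}\label{lower}

Put $\sigma=\min(\alpha,\alpha_0)<1/4$, assume $\varepsilon<\sigma$, and let
\[
L=N^\sigma,\quad k=\lceil N^{\varepsilon/2}\rceil,\quad r=\lfloor\log_b(N/L)\rfloor,\quad t_-=\Big\lceil\frac{\log(N/L)}\lambda\Big\rceil,\quad t_+=\Big\lfloor\frac{(1-\varepsilon/4)\log N}\lambda\Big\rfloor.
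\]
We first replace the queries by $J=O(LN^{-\varepsilon/2})$ observations made before the epidemic saturates. An error $\lesssim1/L$ in each of them is then negligible. We go on to show that these observations look like independent samples from a law that involves neither $G$ nor $\vs$.

\subsubsection*{Step 1: From queries to ports}

For each $w\in R$, run Dijkstra's algorithm towards $w$. On settling a node, expose its edges and the delays pointing into it. Stop when $k$ nodes are settled. Since $(mk)^2=o(N)$, a.a.s.\ these explorations are disjoint trees that avoid $\vs$. Let $U$ be the set of their nodes.

Each tree has at least $k$ unsettled leaves. We call the free half-edges $h_1,\dots,h_J$ of these leaves \emph{ports}. The \emph{offset} $z_j$ is the delay from the leaf carrying $h_j$ to the root of its tree. If $\rho$ is the delay from the last settled node to the root, then all offsets in that tree are at least $\rho$. Fix $K$ with $\P(X>K)\le1/(4d)$. At most $dk$ delays are revealed in each tree, so a.a.s.\ every tree has at least $k/2$ ports with offset at most $\rho+K$. We condition on the outcome of this step.

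Let $a_j$ be the least delay of a path from $\vs$ that first enters $U$ through $h_j$. Replace it by $\infty$ if it exceeds $t_+$. Let $\mathcal E$ be the event that every tree has a port with $a_j+z_j\le\rho+t_+$.

On $\mathcal E$, a fastest path to $w\in R$ crosses its last port by time $t_+$. Unless it has visited $U$ before,
\begin{equation}\label{rebuild}
T(w)=\min\{a_j+z_j:h_j\text{ belongs to the tree of }w\}.
\end{equation}
An earlier visit gives a path from $\vs$ to a port and a disjoint path between two ports. Both use only unexposed edges, and their total delay is at most $t_+$. The expected number of such pairs is $\lesssim(J/N)(J^2/N)e^{\lambda t_+}=o(1)$. So it suffices to prove the following.

\begin{prop}\label{ports}
There are a random variable $\Pi$, independent of $(G,R,\vs)$ and of Step 1, and a law $p=p_\Pi$ with the following properties. Up to $o(1)$ in total variation, jointly with $G$, the $a_j$ are independent samples from $p$ given $\Pi$. Moreover, a.a.s.\ $p(t_+-K)\ge N^{-\varepsilon/4-o(1)}$.
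\end{prop}

Indeed, $\mathcal E$ holds a.a.s.\ for these samples, since $kN^{-\varepsilon/4}$ is a positive power of $N$. It therefore holds a.a.s.\ for the true $a_j$. Formula \eqref{rebuild} then produces $T_R$, up to $o(1)$ in total variation, without using $\vs$. Thus $R$ is blind.

\subsubsection*{Step 2: Seeds and the ideal model}

Expose all non-backtracking walks of length $r-1$ from $\vs$, and let $H$ be the set of nodes reached. Then $|H|=O(N/L)$, and a.a.s.\ $H\cap U=\emptyset$.

We need one observation. Condition on the presence of a given path of length $O(\log N)$ from $\vs$. Call the path \emph{spoiled} if one of its nodes is reached from $\vs$ by a non-backtracking walk of length less than $r$ that is not an initial segment of the path. Then
\begin{equation}\label{spoiled}
\P(\text{the path is spoiled and }H\cap U=\emptyset)\lesssim1/L.
\end{equation}
To see this, expose any one of the $O(b^r)$ possible walks. To spoil the path it must make a new pairing into a node of the path or of the walk itself, and this has probability $\lesssim1/N$.

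The particles of generation $r$ are called \emph{seeds}. A seed $g$ is \emph{live} if the first $r-1$ steps of its walk form an unspoiled path. Its last half-edge is then free, and we identify $g$ with this half-edge. We put independent delays on the first $r$ generations of the tree, independently of $G$, and use them as the true delays along the walks of live seeds. Let $\Pi$ record the number of seeds born at each time $t\le t_+$.

We now describe an idealized view from one port. Take a $b$-ary tree whose vertices we call \emph{slots}. The root has weight $0$. A slot $y$ of weight $s(y)$ has an independent delay $X_y$, and its children have weight $s(y)+X_y$. Each slot independently receives a label, which equals each seed with probability $1/(dN)$ and is otherwise blank. An \emph{arrival} is a pair $(y,g)$ such that $y$ has label $g$ and the time $\tau(g)+s(y)$ is at most $t_+$. Given $\Pi$, let $p$ be the law of the first arrival time, with value $\infty$ if there is no arrival.

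By Lemma \ref{tree}(ii), the expected number of arrivals from $g$ by time $t$ is
\begin{equation}\label{oneseed}
O\big(e^{\lambda(t-\tau(g))}/N\big).
\end{equation}

Call $\Pi$ \emph{typical} if it has probability at least $e^{-\log^3N}$ and
\[
\sum_{\tau(g)\le t_+}e^{-\lambda\tau(g)}\le\log N,\qquad \sum_{\tau(g)\le t_--t_*}e^{-\lambda\tau(g)}\ge\frac1{\log N}.
\]
This holds a.a.s. The first condition does because $\Pi$ takes $e^{O(\log^2N)}$ values, and the second by Markov's inequality. For the third, $\lambda\mu_\lambda<\log b$ and the law of large numbers show that seeds born after $t_--t_*$ contribute $o(1)$ in expectation to $W_r(\lambda)$. Lemma \ref{tree}(iii) then applies.

For typical $\Pi$, the expected number $I(t)$ of arrivals by time $t$ and the law $p$ satisfy
\begin{equation}\label{pbound}
I(t)\lesssim\frac{e^{\lambda t}}N,\qquad \frac1{p(t)}\lesssim Ne^{-\lambda(t\wedge t_+)}\quad\text{for }t\in[t_-,t_+]\cup\{\infty\}.
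\end{equation}
The first bound follows from \eqref{oneseed}, and it gives $p(\infty)=1-o(1)$. For finite $t\ge t_-$, Lemma \ref{tree}(ii) shows that $\Omega(e^{\lambda t}/(N\log N))$ arrivals are expected at time exactly $t$. Condition on one such arrival and on the delays leading to its slot. All other slots lie on that path or in $O(t_+)$ subtrees hanging from it. So the expected number of other arrivals is $O(t_+I(t_+))=o(1)$. This proves \eqref{pbound}, and with it the last assertion of Proposition \ref{ports}.

\subsubsection*{Step 3: Removing rare arrivals}

Put $\gamma=\sigma/(1-\sigma)<1$ and $\beta'=1/(2+\gamma)$. Since $\sigma\le\alpha$, we have $\beta\le\beta'<1/2$, and so
\begin{equation}\label{betaprime}
\varphi(\beta'\lambda)\le b^{\beta'-1}.
\end{equation}
Let $g_i$ be the ancestor of $g$ in generation $i$. A pair $(y,g)$ with $y$ at depth $\ell$ and with time $t$ is \emph{allowed} if
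\begin{equation}\label{allowed}
e^{\lambda\tau(g_i)}\Big(b^{r+\ell-i}e^{\lambda(t-\tau(g_i))}\Big)^{\beta'}\ge\frac NL\qquad\text{for all }0\le i\le r.
\end{equation}
It is \emph{admissible} if it is allowed, $t_-\le t\le t_+$, the seed is live, and $e^{\lambda\tau(g)}\ge L^2$.

We bound the expected number of inadmissible arrivals, averaging also over $H$ and the seed delays, on the event $H\cap U=\emptyset$.
\begin{itemize}
\item For given $i$ and $\ell$, apply Markov's inequality to the reciprocal of the left side of \eqref{allowed}. By \eqref{betaprime}, the violations contribute at most
\[
\frac CN\cdot\frac NL\,(b\varphi(\lambda))^i\big(b^{1-\beta'}\varphi(\beta'\lambda)\big)^{r+\ell-i}=O(1/L).
\]
\item Arrivals before $t_-$ contribute $O(1/L)$ by \eqref{oneseed}.
\item Seeds that are not live contribute $\lesssim1/L$ by \eqref{spoiled}.
\item Seeds with $e^{\lambda\tau(g)}<L^2$ contribute at most
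\[
CL^2\,\E\sum_ge^{-2\lambda\tau(g)}=O\big(L^2(N/L)^{-\zeta}\big)=O(1/L).
\]
This is where we use $\sigma\le\alpha_0$.
\end{itemize}
We call $H$ and the seed delays the \emph{top}. The top is \emph{good} if $H\cap U=\emptyset$, $\Pi$ is typical, and the conditional expected number of inadmissible arrivals is at most $\log^C(N)/L$, for a large constant $C$. By Markov's inequality the top is good a.a.s.

\subsubsection*{Step 4: Separate delays for each port}

We define a surrogate for $(a_j)$ on the same graph. Each port $h_j$ receives its own independent slot delays. Map the root slot to $h_j$. If the half-edge of a slot is paired into a node outside $H\cup U$, map its children to the other $b$ half-edges of that node. Otherwise its children are absent. An \emph{actual arrival} is an admissible pair $(y,g)$ such that the half-edge of $y$ is paired with $g$. Let $\hat a_j$ be the first time of an actual arrival, or $\infty$ if there is none.

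Only slots with $e^{\lambda s(y)}\le e^{\lambda t_+}/L^2$ matter. By Lemma \ref{tree}(iii), there are at most $N/L^2$ of them with probability $1-O(N^{-20})$. If there are more, we set $\hat a_j=\infty$ and explore nothing. Otherwise we expose the partners of these slots. We treat the ports in order.

In Step 5 we run two \emph{replicas} on the same graph, with separate seed delays and slot delays, and we explore the slots of both at each port. With one replica or two, $O(N/L)$ half-edges are exposed in total.

The \emph{lost mass} $D$ of a replica is the sum of $e^{-\lambda\tau(g)}$ over the live seeds with $L^2\le e^{\lambda\tau(g)}\le e^{\lambda t_+}$ that have already been paired. Given a good top, each of at most $N/L$ pairings increases $D$ by at most $L^{-2}$, with conditional mean at most $(\log N)/N$. Therefore $\E e^{L^2D}\le e^{2L\log N}$ at the end, and
\begin{equation}\label{lost}
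\P\big(D\text{ ever exceeds }\log^2(N)/L\big)\le e^{-L}.
\end{equation}

\begin{lem}\label{couple}
Condition on a good top and on the exploration of the first $j-1$ ports. Suppose that $h_j$ is free and $D\le\log^2(N)/L$. Then port $j$ can be coupled with the ideal model as follows. For each $t\le t_+$, the set $\mathcal A_t$ of actual arrivals by time $t$ and the set $\mathcal I_t$ of admissible ideal arrivals by time $t$ have a common subset $\mathcal R_t$ with
\[
\E|\mathcal A_t\setminus\mathcal R_t|+\E|\mathcal I_t\setminus\mathcal R_t|\lesssim\frac{e^{\lambda t}}{NL}.
\]
For an arrival in $\mathcal R_t$, every node strictly between the seed and the port is first exposed along that route. For two replicas, the statement holds for both with the same labels.
\end{lem}

\begin{proof}
Give each slot $y$ an independent uniform half-edge $\xi_y$, which serves as its label when it is a live seed. Explore parents before children. If the half-edge of $y$ is free, pair it with $\xi_y$ when possible, and with a uniform free half-edge otherwise. This generates the pairing correctly.

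Put $(y,g)\in\mathcal I_t$ into $\mathcal R_t$ if every slot from the root to $y$ is paired with its own $\xi$, and if for each strict ancestor of $y$ this half-edge lies at a node not exposed before.

Condition on slot delays within the size limit, and on $\xi_y=g$ for a seed $g$ that is not lost. Each of the at most $t_+$ ancestors picks an exposed node with probability $O(1/L)$. Each of the $O(N/L^2)$ other slots takes $g$, or a half-edge on the route, with probability $O(t_+/N)$. Hence $(y,g)\notin\mathcal R_t$ with probability $\lesssim1/L$. By \eqref{oneseed}, lost seeds account for $O(De^{\lambda t}/N)$ expected arrivals. Exceeding the size limit accounts for $o(N^{-2})$, by Cauchy--Schwarz. With \eqref{pbound}, this bounds $\E|\mathcal I_t\setminus\mathcal R_t|$.

Next follow a non-backtracking walk forward from a seed, lost or not, through $\ell$ nodes outside $H\cup U$. There are at most $b^\ell$ choices. For each, the last half-edge is paired with the free port $h_j$ with probability at most $(1+O(1/L))/(dN)$. The slot delays are independent of $G$, so $\E|\mathcal A_t|\le(1+O(1/L))\E|\mathcal I_t|$. Subtracting $\E|\mathcal R_t|$ gives the other bound.
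\end{proof}

\begin{lem}\label{surrogate}
The true model and the surrogate can be coupled, with the same graph, so that a.a.s.\ $a_j=\hat a_j$ for all $j$.
\end{lem}

\begin{proof}
We may ignore the size limit, which is exceeded with probability $O(JN^{-20})$. Whenever the partner of an explored slot $y$ lies outside $H\cup U$ and has no delay yet, give it the delay $X_y$. At the end, give fresh delays to all remaining half-edges. Each assignment is decided before its value is read, so the true delays are independent and have the correct law.

Call a path \emph{light} if it starts at $\vs$, ends on first entering $U$, and has true delay at most $t_+$. By \eqref{spoiled}, the expected number of spoiled light paths on the event $H\cap U=\emptyset$ is $\lesssim J/L=o(1)$.

Now condition on a good top. An unspoiled light path follows a live seed and then avoids $H$. Counting walks as in the last proof, the expected number of these that end at $h_j$ is at most $(1+O(1/L))I(t_+)$.

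Every arrival in $\mathcal R_{t_+}$ gives such a path, and its time is the true delay of the path. The hypotheses of Lemma \ref{couple} fail at port $j$ with probability $O(1/L)$, by \eqref{lost} and because earlier explorations hit $h_j$ with probability $O(J/L^2)$. Hence $\E|\mathcal R_{t_+}|\ge I(t_+)-N^{o(1)}/L$. Summing over the ports, we find that a.a.s.\ every light path and every actual arrival comes from one of the sets $\mathcal R_{t_+}$.
\end{proof}

\subsubsection*{Step 5: The second moment}

Fix a typical $\Pi$. Let $\mathcal G$ be the event that the top is good and no explored slot is paired with a port. The second requirement fails with probability $O(J^2/L^2)$, so $\mathcal G$ holds a.a.s. Define
\[
\Lambda(G,a)=\frac{\P(\mathcal G,\ \hat a=a\mid G,\Pi)}{\prod_jp(a_j)}.
\]
When the $a_j$ are sampled from $p$ independently of $G$, we have $\E\Lambda=\P(\mathcal G\mid\Pi)$. It suffices to prove $\E\Lambda^2\le1+o(1)$, uniformly in typical $\Pi$. This gives $\E|\Lambda-1|\to0$ on average over $\Pi$, and Proposition \ref{ports} then follows from Lemma \ref{surrogate}.

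Take two replicas that are independent given $(G,\Pi)$, and mark the second with a prime. Then
\begin{equation}\label{second}
\E\Lambda^2=\E\Big[\one_{\mathcal G}\one_{\mathcal G'}\prod_{j=1}^J\frac{\one\{\hat a_j=\hat a_j'\}}{p(\hat a_j)}\Big].
\end{equation}
For a seed $g$ let
\[
\kappa_\ell(g)=\E\big[e^{-\lambda(\tau(g)+S_\ell)/2}\,\one\{\text{\eqref{allowed} holds for }t=\tau(g)+S_\ell\}\big],
\]
where only $S_\ell$ is averaged. The \emph{overlap} of the replicas is
\[
\Phi=\sum_g\sum_{\ell\le t_+}b^\ell\kappa_\ell(g)\kappa'_\ell(g).
\]
It depends only on the two sets of seed delays.

\begin{lem}\label{factor}
Under the hypotheses of Lemma \ref{couple} for both replicas, the conditional expectation of the $j$th factor in \eqref{second} is at most $1+N^{o(1)}(1/L+\Phi)$.
\end{lem}

\begin{proof}
Let $\bar a$ and $\bar a'$ be the first admissible ideal arrival times, with laws $P$ and $P'$. Below, $t$ ranges over $[t_-,t_+]\cup\{\infty\}$. By Lemma \ref{couple} and \eqref{pbound}, the expectation is at most
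\[
\sum_t\frac{\P(\bar a=\bar a'=t)}{p(t)}+\frac{N^{o(1)}}L.
\]
Given all slot delays, $f=\one\{\bar a=t\}$ and $f'=\one\{\bar a'=t\}$ are functions of the independent labels. The slot delays of the two replicas are independent, so
\[
\P(\bar a=\bar a'=t)=P(t)P'(t)+\E\,\mathrm{Cov}_\xi(f,f').
\]

Since the tops are good, $\sum_t|P(t)-p(t)|\lesssim1/L$. Also $P'(t)\lesssim p(t)$ by \eqref{pbound}. Hence $\sum_tP(t)P'(t)/p(t)\le1+N^{o(1)}/L$.

For the covariance, let $\chi(y,g)$ indicate that $(y,g)$ is admissible with time at most $t$. Changing the label of $y$ from blank to $g$ changes $f$ by at most $\chi(y,g)$. Reveal the labels one at a time, and sum the covariances of the martingale increments of $f$ and $f'$. This gives
\[
\mathrm{Cov}_\xi(f,f')\le\frac1{dN}\sum_{y,g}\chi(y,g)\chi'(y,g)+\sum_y\Big(\sum_g\frac{\chi(y,g)}{dN}\Big)\Big(\sum_g\frac{\chi'(y,g)}{dN}\Big).
\]
There are $O(N/L)$ seeds, so the second term has expectation $O(I(t\wedge t_+)/L)\lesssim p(t)/L$. If $\chi\chi'=1$, then $t\wedge t_+$ is at least the average of the two arrival times. By \eqref{pbound}, the expectation of the first term is therefore $\lesssim p(t)\Phi$. Divide by $p(t)$ and sum over $t$.
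\end{proof}

On $\mathcal G\cap\mathcal G'$ every port is free when its turn comes. The product in \eqref{second} is at most $N^{2J}$, so the events in \eqref{lost} contribute at most $2e^{-L}N^{2J}=o(1)$. Applying Lemma \ref{factor} successively to the ports gives
\begin{equation}\label{reduced}
\E\Lambda^2\le o(1)+\E\Big[\exp\big(N^{o(1)}J(1/L+\Phi)\big)\ \Big|\ \text{both replicas have the given }\Pi\Big].
\end{equation}

\subsubsection*{Step 6: The overlap}

First remove the conditioning on $\Pi$, so that all seed delays are independent. We apply Lemma \ref{khas} to the first $r$ generations. Each edge carries a pair of delays, and each seed has as its score its term in $\Phi$.

Condition on the delays leading to a particle $x$ of generation $i$. Let $g$ be a seed descending from $x$, and put $n=r+\ell-i$. Bound the indicator in $\kappa_\ell(g)$ by the ratio of the two sides of \eqref{allowed} at this $i$, raised to the power $\gamma/2$. Since $\beta'\gamma=1-2\beta'$, the conditional expectation of $\kappa_\ell(g)$ is at most
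\[
(L/N)^{\gamma/2}e^{-(1-\gamma)\lambda\tau(x)/2}\big(b^{1/2-\beta'}\varphi(\beta'\lambda)\big)^n\le(L/N)^{\gamma/2}b^{-n/2},
\]
by \eqref{betaprime}. The same bound holds independently for the second replica. The number of seeds descending from $x$, multiplied by $b^\ell$, is $O(b^n)$. So the conditional expected score of the subtree of $x$ is $\lesssim(L/N)^\gamma=1/L$.

Lemma \ref{khas} gives $\E e^{L'\Phi}\le2$ for some $L'=LN^{-o(1)}$. Conditioning both replicas on a typical $\Pi$ multiplies this bound by at most $e^{2\log^3N}$. The coefficient of $\Phi$ in \eqref{reduced} is at most $N^{-\varepsilon/3}L'$. By Jensen's inequality,
\[
\E\Lambda^2\le o(1)+(1+o(1))\big(2e^{2\log^3N}\big)^{N^{-\varepsilon/3}}=1+o(1).
\]
This proves Proposition \ref{ports} and part (ii) of Theorem \ref{random}. \qed

\section{Discussion}\label{discussion}

On random regular graphs, any fixed amount of randomness in the delays raises the cost of non-adaptive localization from polylogarithmic to polynomial, while the adaptive cost stays $O(\log N)$. For random sensors the exponent is $\alpha$ whenever $\alpha\le\alpha_0$.

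We have not determined the exponent when $\alpha>\alpha_0$. Our proof needs the epidemic to be spread thinly enough at distance $r$ that different ports behave independently. We conjecture that $\alpha$ is the exponent for all delays, and also for the best placement given the graph. The constant $c$ obtained for Theorem \ref{arbitrary} is far from this.

Three other questions remain. Our delays are integers, so the continuous-time SI epidemic is not covered. We assume that the starting time is known, which strengthens the lower bounds but is used by the algorithm. Finally, we do not know whether the list of size $N^{o(1)}$ can be replaced by a bounded list, at a fixed confidence level.

\appendix
\section{Additional Proofs}

\subsection{Proof of Theorem \ref{arbitrary}, Upper Bound}

Query any node $w$. Then repeatedly query the neighbours of the current node and move to one with a smaller infection time. Such a neighbour exists unless the current node is $\vs$, so we use at most $1+dT(w)$ queries. By Lemma \ref{graph}(i), the diameter of $G$ is $O(\log N)$. Summing the delays along a path of that length shows that $T(w)=O(\log N)$ a.a.s. \qed

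\subsection{Proof of Theorem \ref{arbitrary}, Lower Bound}

Choose constants $1\gg c_1\gg c_2\gg c_3\gg c>0$, each small in terms of the preceding ones and of $d$ and $X$. In this proof,
\[
\ell_0=c_1\log N,\qquad r=\lfloor c_2\log N\rfloor,\qquad k=\lceil N^{c_3}\rceil,\qquad t_+=\lfloor\lambda^{-1}\log(N^{1+c}/k)\rfloor.
\]
Fix a graph satisfying Lemma \ref{graph} and any set $R$ with $m=|R|\le N^c$. Only $\vs$ and the delays are random, and all estimates are uniform in $R$.

\paragraph{Separating the queries.} Start from the edgeless subgraph on $R$. Suppose that some non-backtracking walk of length at most $\ell_0$ has both ends in the current subgraph and begins with an edge outside it. Add this walk, and repeat. Each addition raises the number of edges minus the number of nodes by at least one. After $i$ additions, Lemma \ref{graph}(ii) gives
\[
i-m\le C_0\big(1+(m+i\ell_0)/\log N\big).
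\]
So the process stops after $O(m)$ additions, with a node set $U_0$ of size $O(m\log N)$. Up to depth $\ell_0/2-1$, the edges leaving $U_0$ now lead into disjoint trees.

In each of these trees run Dijkstra's algorithm towards $U_0$ until $k$ nodes are settled. With probability at least $1-1/k$, the first $k$ nodes of the tree in breadth-first order all lie within delay $C\log k$ of $U_0$, by Chernoff's bound. So a.a.s.\ every exploration has depth at most $\ell_0/8$.

Let $U$ consist of $U_0$ and the explored nodes, and reveal all delays inside $U$. Define the ports, the offsets (measured to $U_0$), the times $a_j$ and the event $\mathcal E$ as in Step 1 of Section \ref{lower}. As there, a.a.s.\ each tree has at least $k/2$ ports with offset at most $\rho+K$. We have
\[
J\lesssim N^ck,\qquad Je^{\lambda t_+}/N\lesssim N^{2c}.
\]
A non-backtracking walk from a port to a port outside $U$ has length at least $\ell_0/2$. A.a.s.\ $\vs$ is at distance more than $r$ from $U$. Let $\one_\partial$ be the indicator vector of the nodes that carry ports.

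\paragraph{Returns to $U$.} By Lemma \ref{graph}(i), a non-backtracking random walk that leaves $U$ through a given port returns within $t_+$ steps with probability at most
\[
\varrho\lesssim J/N+J^{1/2}b^{-\ell_0/4}.
\]
Consider pairs consisting of a path from $\vs$ to a port and a disjoint path between ports, both outside $U$, with total delay at most $t_+$. Their expected number is $\lesssim N^{2c}J\varrho=o(1)$. On $\mathcal E$, a fastest path to a node of $U_0$ crosses its last port by time $t_+$. So, up to an event of probability $o(1)$, on $\mathcal E$ the vector $T_R$ is a function of the $a_j$ and the revealed delays.

Use the tree coupling in the graph $G-U$. An \emph{entry} is a particle born by time $t_+$ whose last step is its first visit to $U$. Reversing walks shows that the expected number of particles born by time $t_+$ that cross into $U$ after an earlier visit is $\lesssim N^{2c}\varrho=o(1)$.

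\paragraph{Every entry has an alive parent.} Suppose that an entry does not. Its first dead ancestor ends at a node $v\notin U$ that another particle reached no later. The walks of these two particles share $j_0$ steps, and then take $j_1$ and $j_2$ steps to $v$. These two parts form a closed non-backtracking walk of length $j=j_1+j_2\ge1$ at $v$. The entry takes $j_3$ further steps. For given lengths, the expected number of such configurations is at most
\[
\frac{Ce^{\lambda t_+}}{N}\sum_vA_j(v,v)\,\frac{(A_{j_3}\one_\partial)(v)}{b^{j_3}}\,\min\big\{e^{\lambda t_+}b^{-j},\ \varphi(\lambda/2)^j\big\}.
\]
The first term in the minimum uses that both particles are born by time $t_+$. The second uses that $e^{-\lambda S}\one\{S'\le S\}\le e^{-\lambda(S+S')/2}$.

For $j\ge r$, write $A_j=\bar A_j+E_j$ and use the two terms of the minimum respectively. The total is $\lesssim N^{2c}(N^c/k+\omega^r)=o(1)$.

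For $j<r$, the node $v$ lies in the set of size $\lesssim b^r$ from Lemma \ref{graph}(iii). Also $j_3\ge\ell_0/4$, since otherwise the closed walk would lie in one of the trees hanging from $U_0$. Lemma \ref{graph}(i), applied to $A_{j_3}$, bounds the total by
\[
N^{o(1)}b^r\big(b^rJ/N+(b^rJ)^{1/2}b^{-\ell_0/8}\big)=o(1).
\]
Thus a.a.s.\ each $a_j$ is the first time of an entry through $h_j$.

\paragraph{The entries are nearly Poisson.} Condition on $\vs$ and on the delays in the first $r$ generations. For a particle $g$ of generation $r$, let $\Xi_g$ be the point process of the ports and times of the entries descending from $g$. These processes are independent. Put $\nu_g(h,t)=u(t-\tau(g))/(dN)$ for each port $h$ and each $t\le t_+$. By comparing the probabilities of no point and of one point, the total variation distance between $\Xi_g$ and a Poisson process of mean $\nu_g$ is at most a constant times
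\begin{equation}\label{lecam}
\|\nu_g\|_1^2+\E\big[|\Xi_g|(|\Xi_g|-1)\big]+\|\E\Xi_g-\nu_g\|_1.
\end{equation}
We sum over $g$ and average over the conditioning. The first term gives $\lesssim J^2(b\varphi(2\lambda))^r=o(1)$.

For the second term, two entries split in some generation $j_0\ge r$. Their remaining parts form a walk between ports of length $j\ge\ell_0/2$. The number of such walks is $\lesssim J^2b^j/N+Jb^{j/2}$. Both entries are born by time $t_+$ with probability at most
\[
\min\big\{e^{2\lambda t_+}\varphi(2\lambda)^{j_0}b^{-j},\ e^{\lambda t_+}b^{-j_0}\varphi(\lambda/2)^j\big\}.
\]
The common part contributes a factor $O(b^{j_0}/N)$. So the total is $\lesssim J^2(b\varphi(2\lambda))^r+J\omega^{\ell_0/2}=o(1)$.

For the third term we may also count particles that have visited $U$ before, at a total cost of $o(1)$. Let $M_j(e,h)$ count the non-backtracking walks that begin with the half-edge $e$, take $j$ further steps, and end by entering through $h$. Its mean over $e$ is $b^j/(dN)$. Repeatedly subtract the walks that backtrack at the first or the last step. This expresses $M_j(e,h)$ as a signed sum of $O(j^2+1)$ entries $A_i(x,y)$, with $i\le j$, $x$ an end of $e$ and $y$ an end of $h$, plus a term supported on at most two values of $e$. By Lemma \ref{graph}(i), its variance over $e$ is $\lesssim b^j/N$. Hence
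\[
\frac1{dN}\sum_e\Big|M_j(e,h)-\frac{b^j}{dN}\Big|\lesssim\min\big\{b^j/N,(b^j/N)^{1/2}\big\}\le(b^j/N)^{1-\beta}.
\]
Since $\vs$ is uniform, the last half-edge of a random particle of generation $r$ is uniform. Also $\P(S_{r+j}\le t_+)\le N^\beta b^{-(1-\beta)j}$. The third term therefore totals $o(1)+N^{o(1)}Jb^rN^{-(1-2\beta)}=o(1)$.

\paragraph{Conclusion.} Up to $o(1)$ in total variation, the entries form a Poisson process of mean $\sum_g\nu_g$. This mean depends only on the delays in the first $r$ generations of the tree, which are independent of $\vs$. By Lemma \ref{tree}, its value at each port at time $t_+-K$ is a.a.s.\ at least $N^{c-o(1)}/k$. So $\mathcal E$ holds a.a.s., and $T_R$ can be generated up to $o(1)$ in total variation without using $\vs$. Thus $R$ is blind. \qed

\end{document}
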